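\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
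\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sigma involutions and reflection groups]
{Sigma involutions, Weyl groups, and reflection groups modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{vertex operator algebra, parafermion, automorphism, reflection group}
\subjclass[2020]{Primary 17B69; Secondary 17B67, 20F55}

\begin{abstract}
Lam and Yamada attached an involution of a vertex operator algebra $V$ to every
subalgebra $K(\slt,k)$ of $\sigma$-type.
We extend their theorem to $K(\g,k)$ for every semisimple Lie algebra $\g$ and
every level $k$, the involution being replaced by an action of the Weyl group.
If $V$ is of CFT-type and $V_1=0$, we show that finitely many
$\sigma$-involutions generate a finite group, which up to its center is a quotient
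of a reflection group reduced modulo the levels.
In particular, the product of two $\sigma$-involutions of level $k$ has the order of
an element of $SL_2(\Z_k)/\{\pm1\}$.
This extends the $3$-transposition theorems for $k=2,3$ to all $k$.
The largest possible order is $k$ if $k\ge3$ is a prime power and,
in the positive definite case, if $k$ is sufficiently large.
For $k=14$ it is $21$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rational subalgebra can force a vertex operator algebra to have automorphisms.
Two questions then arise: which automorphisms come from one subalgebra, and
which groups come from several of them.
We study both questions for parafermion subalgebras.

Let $V$ be a vertex operator algebra with a subalgebra $W\cong K(\slt,k)$.
The $\Z_k$-grading of the fusion rules of $W$ gives an automorphism $\tau_W$ of $V$,
and $W$ is of $\sigma$-type if $\tau_W=1$.
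For $k\ge3$, Lam and Yamada \cite{LY} found a $\Z_2$ symmetry in the fusion rules of
an orbifold of $W$, and deduced that such a $W$ defines an involution $\sigma_W$ of $V$.
They computed the groups generated by these $\sigma$-involutions in several
examples related to lattices.

In this paper, we realize $\sigma_W$ as a reflection.
Let $\g$ be semisimple and let $k$ be a positive integer.
We prove that a vertex operator algebra $V$ with a subalgebra $K(\g,k)$ of
$\sigma$-type is the commutant of the Cartan subalgebra in a vertex operator algebra
containing the simple affine vertex operator algebra of $\g$ at level $k$.
Hence the Weyl group of $\g$ acts on $V$ (Theorem \ref{thm:weyl}).
The algebra $V$ need not be simple, rational, or unitary.
The case $\g=\slt$ gives the $\sigma$-involution.

The construction can be iterated, even for subalgebras that do not commute.
Suppose that $V$ is of OZ-type, that is, $V=\C\1\oplus V_2\oplus V_3\oplus\cdots$.
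We show that $\sigma$-involutions of levels $k_1,\ldots,k_n$ generate a finite
group $G$, and that $G/Z(G)$ is a quotient of a group generated by $n$ reflections of
$\Z_{k_1}\oplus\cdots\oplus\Z_{k_n}$ (Theorem \ref{thm:reflection}).
Two subalgebras $W$ and $W'$ of the same level $k$ have an invariant $m\in\Z_k$, and
\[
  |\sigma_W\sigma_{W'}| \quad\text{divides the order of}\quad
  \begin{pmatrix}0&-1\\1&m\end{pmatrix}
  \quad\text{in}\quad SL_2(\Z_k)/\{\pm1\}
\]
(Theorem \ref{thm:order}).
This invariant also leaves only a few values for the inner product of the two
conformal vectors (Proposition \ref{prop:inner}).

The order $k$ occurs at every level, so one may ask whether $k$ is the optimal bound
for $k\ge3$.
It is when $k$ is a prime power.
In the positive definite case, the order either divides $k$ or is $O(k^{16/17})$,
so that $k$ is the optimal bound for all sufficiently large $k$
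(Theorem \ref{thm:positive}).
In general the answer is negative, since the largest order at level $14$ is $21$
(Theorem \ref{thm:14}).
We list all possible orders for $k\le9$ (Theorem \ref{thm:small}).
We do not determine this list, or its maximum, for every $k$.

For $k=2$, the involution $\sigma_W$ and the bound $|\sigma_W\sigma_{W'}|\le3$ are due
to Miyamoto \cite{Mi}, and the resulting groups were studied by Matsuo \cite{Ma}.
For $k=3$, the same bound was proved by Lam and Yamauchi \cite{LYc},
following an idea of Matsuo.
These proofs are computations in the Griess algebra.
We know of no earlier bound for $k\ge4$.
The device of adjoining a free boson and applying the Weyl element of an affine $\slt$
is not new. It appears in \cite{PPV}, and Volpato \cite{Vo} uses it to obtain
parafermion subalgebras and dualities from a simple current of conformal weight
$1-1/k$ of a strongly rational vertex operator algebra.
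For such algebras, our $\tV$ below is a simple current extension of the same kind.
Lam, Lin, and Shimakura \cite{LLS} determine $\Aut(K(\g,k))$ by identifying roots
with simple currents, and Section \ref{sec:reflection} takes a similar point of view.
What we add is a construction without finiteness conditions.
It is needed for the iteration, where the root lattice may become indefinite.

Section \ref{sec:prelim} contains the facts we use about parafermions and
intertwining operators.
We construct the Weyl group action in Section \ref{sec:weyl}, and treat several
subalgebras at once in Section \ref{sec:reflection}.
Section \ref{sec:two} concerns the product of two $\sigma$-involutions.
The examples in Section \ref{sec:examples} show that the bounds are attained.

\section{Preliminaries}\label{sec:prelim}

A graded vertex algebra means a vertex algebra over $\C$ with a $\Z$-grading by weight.
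The weights may be unbounded below and the weight spaces may be infinite dimensional.
Subalgebras carry the induced grading.
For a vertex operator subalgebra $(C,\omega^C)$ of a vertex operator algebra
$(V,\omega)$, we require as usual that $\omega-\omega^C$ commute with $C$.
This is automatic if $V$ is of OZ-type.
We write $L^C(n)=\omega^C_{(n+1)}$ and $\zeta_k=\exp(2\pi\sqrt{-1}/k)$.

\subsection{Parafermion vertex operator algebra $K(\g,k)$}\label{subsec:para}

Let $\g$ be a semisimple Lie algebra with Cartan subalgebra $\h$ and root lattice $Q$.
Let $A$ be its simple affine vertex operator algebra, with level $k\in\Z_{>0}$ on each
simple factor, and let $L(\Lambda)$, $\Lambda\in P_+^k$, be the irreducible $A$-modules.
For $\lambda\in\Lambda+Q$, the subspace of $\h$-weight $\lambda$ is
\[
  L(\Lambda)^\lambda=M^{\Lambda,\lambda}\otimes M_\h(\lambda),
\]
where $M_\h(\lambda)$ is a Fock module.
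By definition $K=K(\g,k)=M^{0,0}$, so that $A^0=K\otimes M_\h(0)$.
The following facts are known for simple $\g$, and they pass to tensor products.

(1) $A$ and $K$ are regular: every weak module is a direct sum of irreducible
ordinary modules \cite{ABD,DLM,DR}.
So is the vertex operator algebra of a positive definite even lattice.

(2) The $M^{\Lambda,\lambda}$ are irreducible $K$-modules, and every irreducible
$K$-module is of this form. For fixed $\lambda$ they are pairwise inequivalent
\cite{DR}, \cite[Theorem 5.1]{ADJR}.

(3) If $N_{\Lambda_1\Lambda_2}^{\Lambda_3}$ are the fusion rules of $A$, then
by \cite[Theorem 5.2]{ADJR}
\begin{equation}\label{eq:fusion}
  M^{\Lambda_1,\lambda_1}\boxtimes M^{\Lambda_2,\lambda_2}
  =\sum_{\Lambda_3}N_{\Lambda_1\Lambda_2}^{\Lambda_3}M^{\Lambda_3,\lambda_1+\lambda_2}.
\end{equation}

Now let $\g=\slt$, with standard basis $E,h,F$, and let $k\ge2$.
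We label weights by their values on $h$.
Thus we have $M^{i,l}$ for $0\le i\le k$ and $l\equiv i\pmod2$;
this module is written $\widetilde M^{i,l}$ in \cite{LY}.
We also use the following, see \cite{DLWY,DLY,LY}.

(4) $M^{i,l}\cong M^{k-i,l\pm k}$, and every irreducible $K$-module has a label with
$|l|\le i$. Its top level is then the $l$-eigenspace of $h(0)$ in the top level of
$L(i)$, and its conformal weight is
\begin{equation}\label{eq:weight}
  \frac{i(i+2)}{4(k+2)}-\frac{l^2}{4k}.
\end{equation}

(5) $K$ has central charge $2(k-1)/(k+2)$ and is generated by $K_2=\C\omega^K$ and $K_3$.
The group $\Aut(K)$ is generated by the restriction $\theta$ of a Weyl element,
which is trivial only for $k=2$. We have $M^{i,l}\circ\theta\cong M^{i,-l}$.

(6) The Heisenberg subalgebra generated by $h$ lies in a lattice vertex operator
algebra $V_{\Z h}\subset A$, where $(h,h)=2k$.

\subsection{Intertwining operators}

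The first lemma lets us lift intertwining operators from $A^0$ to $A$.

\begin{lemma}\label{lem:lift}
Let $\lambda_i\in\Lambda_i+Q$ for $i=1,2,3$, with $\lambda_3=\lambda_1+\lambda_2$.
Then restriction is an isomorphism
\[
  I_A\binom{L(\Lambda_3)}{L(\Lambda_1)\ L(\Lambda_2)}\longrightarrow
  I_{A^0}\binom{L(\Lambda_3)^{\lambda_3}}
  {L(\Lambda_1)^{\lambda_1}\ L(\Lambda_2)^{\lambda_2}}.
\]
\end{lemma}

\begin{proof}
It is injective since $L(\Lambda_1)$ and $L(\Lambda_2)$ are irreducible
\cite[Proposition 11.9]{DL}.
Fusion rules are multiplicative for tensor products \cite[Theorem 2.10]{ADL},
and the fusion rule of the three Fock modules is $1$.
So both spaces have dimension $N_{\Lambda_1\Lambda_2}^{\Lambda_3}$ by (2) and (3).
\end{proof}

The second lemma is a version of \cite[Theorem 2.10]{ADL} with no condition on the
multiplicity spaces.

\begin{lemma}\label{lem:factor}
Let $U$ be a graded vertex algebra containing a vertex operator algebra $C$.
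Suppose that $U=\bigoplus_a M_a\otimes U_a$ with pairwise inequivalent irreducible
$C$-modules $M_a$.
Fix $a,b$, and choose bases of the spaces $I_C\binom{M_c}{M_a\,M_b}$ for all $c$.
Suppose that their union $\{\CY_r\}$ is finite, and let $M_{c(r)}$ be the target of $\CY_r$.
Then there are bilinear maps $\CI_r:U_a\times U_b\to U_{c(r)}\{z\}$, lower truncated and
homogeneous for the weight, such that
\begin{equation}\label{eq:factor}
  Y(u\otimes x,z)(v\otimes y)=\sum_r\CY_r(u,z)v\otimes\CI_r(x,z)y.
\end{equation}
\end{lemma}

\begin{proof}
The difference of the weight operator and $L^C(0)$ commutes with $C$,
so it grades each $U_a$.
Fix homogeneous $x,y$, an index $c$, and a weight $s$.
Let $\CF(u,z)v$ be the component of
$z^{\wt x+\wt y-s}Y(u\otimes x,z)(v\otimes y)$ in $M_c\otimes(U_c)_s$.
Then $\CF$ satisfies the Jacobi identity for $C$, and
\[
  [L^C(0),\CF(u,z)]=\CF(L^C(0)u,z)+z\partial_z\CF(u,z).
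\]
Comparison with the commutator formula gives $\CF(L^C(-1)u,z)=\partial_z\CF(u,z)$.
Hence $(1\otimes\phi)\CF$ is an intertwining operator for every linear form $\phi$
on $(U_c)_s$.

The $\CY_r$ with $c(r)=c$ have a dual basis $\ell_r$ consisting of finite linear
combinations of matrix coefficients $\CY\mapsto\la w',\CY(u,1)v\ra$ with $u,v,w'$
homogeneous.
By applying all $\phi$, we see that $\CF=\sum_r\CY_r\otimes\ell_r(\CF)$.
Take $\ell_r(\CF)\in(U_c)_s$ to be the coefficient of $z^{s-\wt x-\wt y}$ in $\CI_r(x,z)y$.
The form $\ell_r$ involves finitely many $u,v,w'$ and does not depend on $s$.
So the lower truncation of $Y$ implies that of $\CI_r$.
\end{proof}

In particular, let $U$ contain $W\cong K(\slt,k)$.
By \eqref{eq:fusion} and \eqref{eq:factor}, the map $\tau_W$ acting as $\zeta_k^l$ on
each copy of $M^{i,l}$ is an automorphism of $U$, as in \cite[Section 3.1]{LY}.

\section{Action of the Weyl group}\label{sec:weyl}

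In this section, we invert the commutant construction and obtain the Weyl group
action. The Lie algebra $\g$ is semisimple.

\subsection{Affine extensions}

Let $U$ be a graded vertex algebra containing $A^0$.
An \emph{affine extension} of $U$ is a graded vertex algebra with a further compatible
grading $\tU=\bigoplus_{\gamma\in Q}\tU^{(\gamma)}$ such that $\tU^{(0)}=U$,
together with an embedding $A\to\tU$ which extends that of $A^0$ and maps
$A^\gamma$ into $\tU^{(\gamma)}$.

\begin{theorem}\label{thm:ext}
Suppose that $U=\bigoplus_{\Lambda,\lambda}L(\Lambda)^\lambda\otimes U_{\Lambda,\lambda}$
as an $A^0$-module. Then the $A$-module
\[
  \tU=\bigoplus_{\Lambda,\lambda}L(\Lambda)\otimes U_{\Lambda,\lambda},\qquad
  \tU^{(\gamma)}=\bigoplus_{\Lambda,\lambda}L(\Lambda)^{\lambda+\gamma}\otimes
  U_{\Lambda,\lambda},
\]
has the structure of an affine extension of $U$.
Every affine extension is isomorphic to it by a unique isomorphism fixing $U$ and $A$.
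A vector of $U$ that commutes with $A^0$ commutes with $A$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:factor} with $C=A^0$, and lift each $\CY_r$ by Lemma \ref{lem:lift}.
The right-hand side of \eqref{eq:factor} then defines an extension $\tY$ of $Y$ to $\tU$.
The weights of $\tU$ are integers, because those of each $L(\Lambda)$ are congruent
modulo $\Z$. So $\tY$ takes values in $\tU((z))$.
It respects both gradings and satisfies the Jacobi identity with the action of $A$.
In particular, $\tY(u,z)$ is local with $Y(a,z)$ for $a\in A$, and $\tY(a_{(n)}u,z)$ is
the $n$-th product of $Y(a,z)$ and $\tY(u,z)$.
Since the $L(\Lambda)$ are irreducible, the vectors $a_{(n)}u$ with $a\in A$ and $u\in U$
span $\tU$.

We use the following principle.
Let $\Phi(z_1,\ldots,z_n)$ be a formal series of operators on $\tU$.
Suppose that for each $a\in A$ some power $P$ of $\prod_i(x-z_i)$ annihilates
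$[Y(a,x),\Phi]$.
\emph{If $\Phi$ vanishes on $U$, then $\Phi=0$.}
Indeed, $P\,\Phi Y(a,x)u=P\,Y(a,x)\Phi u=0$ for $u\in U$.
The series $\Phi Y(a,x)u$ is lower truncated in $x$, and $P|_{x=0}$ is a monomial.
Hence $\Phi Y(a,x)u=0$.

Let $\CD$ be the translation operator of $U$.
As $\CD-L^A(-1)$ commutes with $A^0$, it acts on the spaces $U_{\Lambda,\lambda}$.
Thus $\CD$ extends to $\tU$, with $[\CD,Y(a,z)]=\partial_zY(a,z)$ for $a\in A$.
For $u,v\in U$ and $n$ large, the principle shows that
\[
  \tY(\1,z)-1,\qquad [\CD,\tY(u,z)]-\partial_z\tY(u,z),\qquad
  (z-w)^n[\tY(u,z),\tY(v,w)]
\]
all vanish.
So the fields $Y(a,z)$ and $\tY(u,z)$, for $a\in A$ and $u\in U$, are mutually local and
translation covariant, and they create the corresponding vectors from $\1$.
These properties are inherited by $n$-th products, locality by Dong's lemma \cite{Kac}.
Therefore $(\tU,\tY)$ is a vertex algebra, and $a\mapsto a_{(-1)}\1$ embeds $A$ in it.

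Let $B$ be any affine extension.
For fixed $\lambda$, the vectors of degree $\gamma$ and $\h$-weight $\lambda+\gamma$,
with $\gamma$ running over $Q$, span an $A$-submodule
$\bigoplus_{\Lambda\in\lambda+Q}L(\Lambda)\otimes B_{\Lambda,\lambda}$.
The sum of these submodules is $B$.
Comparison in degree zero gives $B_{\Lambda,\lambda}=U_{\Lambda,\lambda}$,
so $B=\tU$ as $A$-modules.
The two vertex operators of a vector $u\in U$ agree by the principle,
and then so do those of $a_{(n)}u$.

Finally, a vector commuting with $A^0$ is killed by $L^A(-1)$, since $\omega^A\in A^0$.
Hence it commutes with $A$.
\end{proof}

\subsection{Homomorphism $\sigma_K$}

We say that a $K$-module is of \emph{$\sigma$-type} if it is a direct sum of modules
$M^{\Lambda,0}$ with $\Lambda\in P_+^k\cap Q$.
A subalgebra $K\subset V$ is of $\sigma$-type if the $K$-module $V$ is.
For $\g=\slt$ this is the definition in \cite{LY}.

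For $\Lambda\in Q$, the adjoint group of $\g$ acts on $L(\Lambda)$.
The normalizer of the maximal torus preserves $M^{\Lambda,0}$, and the torus acts
trivially on it. So $\Weyl(\g)$ acts on $M^{\Lambda,0}$.
On a module $\bigoplus_\Lambda M^{\Lambda,0}\otimes V_\Lambda$ of $\sigma$-type, set
$\sigma_K(w)=w\otimes1$.
These operators commute with all homomorphisms of $K$-modules.
The next lemma follows by decomposing $B$ into irreducible $A$-modules.

\begin{lemma}\label{lem:restrict}
Let $B$ be a weak $A$-module, and let $V$ be a $K$-submodule killed by $\h(n)$ for all
$n\ge0$. Then $V$ is of $\sigma$-type, and any representative of $w\in\Weyl(\g)$ in the
simply connected group of $\g$ acts on $V$ as $\sigma_K(w)$.
\end{lemma}

\begin{theorem}\label{thm:weyl}
Let $V$ be a vertex operator algebra with a subalgebra $K=K(\g,k)$ of $\sigma$-type,
and write $V=\bigoplus_\Lambda M^{\Lambda,0}\otimes V_\Lambda$.

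\textup{(1)} $\tV=\bigoplus_\Lambda L(\Lambda)\otimes V_\Lambda$ is a vertex operator
algebra containing $A$, and $V$ is the commutant of $\h$ in $\tV$.

\textup{(2)} $\sigma_K$ is a homomorphism $\Weyl(\g)\to\Aut(V)$.
\end{theorem}

\begin{proof}
Let $\tV$ be the affine extension of $V\otimes M_\h(0)$.
The sum over $\Lambda$ is finite, and each $V_\Lambda$ has finite dimensional weight
spaces and weights bounded below.
The vector $\omega'=\omega-\omega^K$ commutes with $A$, so its modes act on the spaces
$V_\Lambda$ as they do in $V$.
Thus $\omega'+\omega^A$ is a conformal vector of $\tV$, and (1) follows.
The automorphisms $\exp x(0)$, for root vectors $x\in\g$, fix $\omega'$ and $\omega^A$.
They generate the action of the adjoint group.
The normalizer of the torus also fixes $\omega^K$, so (2) follows from
Lemma \ref{lem:restrict}.
\end{proof}

For $W\cong K(\slt,k)$, we write $\sigma_W$ for the image of the nontrivial element of
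the Weyl group. By (5) of Section \ref{subsec:para}, it depends only on the subalgebra $W$.
Hence
\begin{equation}\label{eq:conj}
  \sigma_{gW}=g\sigma_Wg^{-1}\quad\text{for } g\in\Aut(V).
\end{equation}

\begin{remark}\label{rem:compare}
The map $\sigma_W$ is $\theta$ on $W$.
It is $(-1)^j$ on the top level of $M^{2j,0}$, the zero weight space of the
$(2j+1)$-dimensional $\slt$-module.
So it is the $\sigma$-involution of \cite{LY} for $k\ge3$, and that of \cite{Mi} for $k=2$,
where it may be trivial.
For general $\g$, Lemma \ref{lem:restrict} shows that the reflection in a root $\al$ acts
as $\sigma_{W_\al}$, where $W_\al$ is the parafermion subalgebra of the $\slt$ attached
to $\al$.
If $\g$ is simple and $k\ge3$, then $\sigma_K$ is injective, since the Weyl group acts
faithfully on $K$ \cite{LLS}.
\end{remark}

\section{Groups generated by $\sigma$-involutions}\label{sec:reflection}

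In this section, we realize several $\sigma$-involutions as reflections of one lattice.
Let $V$ be of OZ-type, and let $W_i\cong K(\slt,k_i)$, $1\le i\le n$, be subalgebras of
$\sigma$-type with $k_i\ge2$. We fix these isomorphisms.

\subsection{Simultaneous extension}

A \emph{realization} of $W_1,\ldots,W_n$ is a graded vertex algebra $B$ with the
following properties.

(a) $B$ contains $V\otimes M(1)$, where $M(1)$ is the Heisenberg vertex algebra of a
finite dimensional space $\HH$ with a nondegenerate symmetric form $(\,\cdot\,,\,\cdot\,)$.
We identify $\HH$ with $M(1)_1$ and with $\HH^*$.

(b) The inclusion of $W_i$ extends to an embedding of the simple affine vertex operator
algebra of $\slt$ at level $k_i$, with image $A_i$ and generators $E_i,h_i,F_i$.
The $h_i$ are linearly independent elements of $\HH$, and $h_i^\perp$ commutes with $A_i$.

(c) With $\al_i=h_i/k_i$ and $Q=\bigoplus_i\Z\al_i$, we have
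$B=\bigoplus_{\gamma\in Q}B^\gamma$ and $B^\gamma=\Omega_\gamma\otimes M(1,\gamma)$.
Here $\Omega_\gamma$ is the space of Heisenberg highest weight vectors of $\HH$-weight
$\gamma$, and $\Omega_0=V$. Moreover, $B^0$ and the $A_i$ generate $B$.

Note that $(h_i,h_i)=2k_i$ and $E_i\in\Omega_{\al_i}$.
The number $a_{ij}=(h_i,\al_j)$ is the eigenvalue of $h_i(0)$ on $E_j$, so it is an integer.
The form on $Q$ may be indefinite or degenerate.
The assumption that $V$ is of OZ-type enters through the following lemma.

\begin{lemma}\label{lem:one}
In a realization, $B^{\al_i}_1=\C E_i$ and $B^{-\al_i}_1=\C F_i$.
Moreover, $B^{s\al_i}_r=0$ for $s\ne0$ and $r\le0$.
\end{lemma}

\begin{proof}
The space $\bigoplus_sB_r^{s\al_i}$ is a locally finite $\slt$-module with even weights.
So $B_r^{s\al_i}=E_i(0)^sB_r^0$ and $B_r^{-s\al_i}=F_i(0)^sB_r^0$ for $s>0$.
Now $B^0_1=\HH$, $B^0_0=\C\1$, and $B^0_r=0$ for $r<0$.
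\end{proof}

\begin{proposition}\label{prop:real}
Realizations exist.
More precisely, let $B$ be a realization of $W_1,\ldots,W_{n-1}$.
There are integers $a_j$ with $\tau_{W_n}E_j=\zeta_{k_n}^{a_j}E_j$ for $j<n$.
For every such choice, $B$ is contained in a realization of $W_1,\ldots,W_n$ with
$a_{nj}=a_j$.
\end{proposition}

\begin{proof}
The algebra $V$ realizes the empty family, so it suffices to prove the more precise statement.
The automorphism $\tau=\tau_{W_n}$ of $B$ is trivial on $B^0$.
By Lemma \ref{lem:one}, it multiplies $E_j$ and $F_j$ by $k_n$-th roots of unity.
These are inverse to each other, since $E_j(1)F_j=k_j\1$.

Let $\HH'$ be the orthogonal sum of $\HH$ and a nondegenerate plane, and let $U$ be the
tensor product of $B$ and the Heisenberg vertex algebra of the plane.
The plane has nonzero vectors of every norm.
So we can choose $h_n\in\HH'\setminus\HH$ with $(h_n,\al_j)=a_j$ and $(h_n,h_n)=2k_n$.
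Then $h_n(0)$ has integer eigenvalues on $U$, and $\tau=\zeta_{k_n}^{h_n(0)}$,
as one checks on the generators.
Hence $U$ is a direct sum of tensor products of an irreducible $W_n$-module on which
$\tau=\zeta_{k_n}^l$ and the Fock module for $h_n$ on which $h_n(0)=l$.
By (4) of Section \ref{subsec:para}, each such product is of the form $L(i)^l$.

Thus Theorem \ref{thm:ext} gives an affine extension $\tU\supset A_n$,
in which $h_n^\perp$ commutes with $A_n$.
Its multiplicity spaces are those of $U$, so they are direct sums of Fock modules for
$h_n^\perp$. Therefore $\tU$ is a direct sum of Fock modules for $\HH'$.
The $\HH'$-weights in degree $s\al_n$ lie in $s\al_n+\sum_{j<n}\Z\al_j$.
So the vectors of $\HH'$-weight zero lie in $U$, and $\Omega_0=V$.
\end{proof}

\subsection{Reduction modulo the levels}

Fix a realization $B$.
The \emph{reduced weight} of a homogeneous vector $u\in\Omega_\gamma$ is
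$\wt u-(\gamma,\gamma)/2$.
Let $P_\gamma\subset\Omega_\gamma$ be the span of the vectors of reduced weight less than $1$.
Let $p:B^0=V\otimes M(1)\to V$ be the projection along $\sum_{r>0}\HH(-r)B^0$.
Define $W(\gamma)$ to be the vertex subalgebra of $V$ generated by the coefficients of
\[
  p\bigl(Y(u,z)v\bigr),\qquad u\in P_\gamma,\ v\in P_{-\gamma}.
\]
Let $s_i$ be the reflection $\gamma\mapsto\gamma-(h_i,\gamma)\al_i$.

\begin{lemma}\label{lem:period}
\textup{(1)} $W(\al_i)=W_i$.

\textup{(2)} $W(s_i\gamma)=\sigma_{W_i}W(\gamma)$.

\textup{(3)} $W(\gamma+h_i)=W(\gamma)$.

\textup{(4)} The reduced weights of all the $\Omega_\gamma$ have a common lower bound.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:one}, $P_{\al_i}=\C E_i$ and $P_{-\al_i}=\C F_i$.
The map $p$ sends $A_i^0$ onto $W_i$, so $W(\al_i)\subset W_i$.
Modulo $\ker p$, the subspaces of $A_i^0$ of weights $2$ and $3$ are spanned by
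$E_i(-1)F_i$, $E_i(-2)F_i$, and the derivative of $E_i(-1)F_i$.
Since $p$ commutes with the derivative, $W(\al_i)$ contains the generators of $W_i$.

(2) The automorphism $n_i=\exp(E_i(0))\exp(-F_i(0))\exp(E_i(0))$ of $B$ acts on $\HH$ as $s_i$.
So it maps $P_\gamma$ onto $P_{s_i\gamma}$ and commutes with $p$.
It acts on $V$ as $\sigma_{W_i}$ by Lemma \ref{lem:restrict}.

(3) Put $L=\Z h_i$, and decompose $B=\bigoplus_{\mu+L}V_{\mu+L}\otimes B_{\mu+L}$ under
$V_L\subset A_i$.
Write $\gamma=\mu+\gamma'$ with $\mu\in L^*$ and $\gamma'\perp h_i$.
Then $\Omega_\gamma$ consists of the vectors $e^\mu\otimes x$, where $x\in B_{\mu+L}$ is a
highest weight vector of weight $\gamma'$ for the Heisenberg algebra of $h_i^\perp$.
Thus $e^\mu\otimes x\mapsto e^{\mu+h_i}\otimes x$ is a bijection
$\Omega_\gamma\to\Omega_{\gamma+h_i}$ preserving reduced weights.
There is a similar bijection $\Omega_{-\gamma}\to\Omega_{-\gamma-h_i}$.

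Up to a scalar, there is only one intertwining operator $\CY$ from
$V_{\mu+L}\times V_{-\mu+L}$ to an irreducible $V_L$-module.
For every $\nu\in\mu+L$ it satisfies
\[
  \CY(e^\nu,z)e^{-\nu}
  =c_\nu z^{-(\nu,\nu)}\exp\Bigl(\sum_{r>0}\nu(-r)z^r/r\Bigr)\1
\]
with $c_\nu\ne0$ \cite[Chapter 12]{DL}. Lemma \ref{lem:factor} now gives
\[
  p\bigl(Y(e^\nu\otimes x,z)(e^{-\nu}\otimes y)\bigr)
  =c_\nu z^{-(\nu,\nu)}\,p\bigl(\1\otimes\CI(x,z)y\bigr).
\]
The span of the coefficients is the same for $\nu=\mu$ and for $\nu=\mu+h_i$.

(4) The highest weight vectors for $h_i^\perp$ in $\bigoplus_sB^{\gamma+s\al_i}$ form a graded
$A_i$-module $\bigoplus_tL(t)\otimes N_t$, where $t\equiv l=(h_i,\gamma)\pmod2$.
So $\Omega_{\gamma+s\al_i}=\bigoplus_tM^{t,l+2s}\otimes N_t$.
Its weights are bounded below if and only if those of all $N_t$ are, and this condition does not
depend on $s$.
Starting from $\Omega_0=V$, we see that each $\Omega_\gamma$ has weights bounded below.
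The bijections in (3) reduce the assertion to finitely many $\gamma$.
\end{proof}

The reflections $s_i$ preserve $\sum_j\Z h_j$, because $s_ih_j=h_j-a_{ji}h_i$.
So they act on the finite group
\[
  D=Q\Big/\sum_j\Z h_j=\Z_{k_1}\al_1\oplus\cdots\oplus\Z_{k_n}\al_n,
  \qquad s_i\al_j=\al_j-a_{ij}\al_i.
\]
They preserve the symmetric form $D\times D\to\Q/\Z$ given by $(\al_i,\al_j)=a_{ij}/k_i$.

\begin{theorem}\label{thm:reflection}
Let $V$ be of OZ-type, and let $W_1,\ldots,W_n$ and $D$ be as above.
Set $G=\la\sigma_{W_1},\ldots,\sigma_{W_n}\ra\subset\Aut(V)$ and
$R=\la s_1,\ldots,s_n\ra\subset\Aut(D)$.

\textup{(1)} The assignment $s_i\mapsto\sigma_{W_i}$ defines a surjective homomorphism
$R\to G/Z(G)$.

\textup{(2)} $G$ is finite.

\textup{(3)} If the form on $D$ is nondegenerate, then $\sigma_{W_i}\mapsto s_i$ makes
$G$ a central extension of $R$.
\end{theorem}

\begin{proof}
Suppose that a word in the $s_i$ is trivial on $D$.
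By Lemma \ref{lem:period}, the same word in the $\sigma_{W_i}$ maps each $W_j$ to itself.
It is then central in $G$ by \eqref{eq:conj}. This proves (1).
Since $G/Z(G)$ is finite, the derived subgroup of $G$ is finite by Schur's theorem.
The abelianization has order at most $2^n$, so (2) holds.

Suppose that a word in the $\sigma_{W_i}$ is trivial.
The same word $w$ in the $n_i$ fixes $V$ pointwise, so it commutes with each $\tau_{W_j}$ on $B$.
As $B$ is an $A_j$-module, $\tau_{W_j}=\exp(2\pi\sqrt{-1}\,\al_j(0))$.
By applying this to the $E_i$, we get $(w\al_j-\al_j,Q)\subset\Z$.
If the form on $D$ is nondegenerate, then $w$ is trivial on $D$.
So $G\to R$ is well defined, and its kernel is central by the first paragraph.
\end{proof}

By Remark \ref{rem:compare}, the finiteness extends to arbitrary Lie algebras.

\begin{corollary}
If $V$ is of OZ-type, then the groups $\sigma_K(\Weyl(\g))$, for all $\g$, all $k$, and all
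subalgebras $K\cong K(\g,k)$ of $\sigma$-type, generate a locally finite group.
\end{corollary}

\section{Product of two $\sigma$-involutions}\label{sec:two}

In this section, $V$ is of OZ-type, and $W,W'\cong K(\slt,k)$ are subalgebras of
$\sigma$-type with $k\ge2$. We bound the order $N=|\sigma_W\sigma_{W'}|$.

\subsection{Order of $\sigma_W\sigma_{W'}$}

Let $\tV$ be the extension of Theorem \ref{thm:weyl} for $W'$, with $\slt$-triple $E',h',F'$.
By Proposition \ref{prop:real}, $\tau_WE'=\zeta_k^mE'$ for some $m=m(W,W')\in\Z_k$.
Other identifications of $W$ and $W'$ with $K(\slt,k)$ can only change the sign of $m$.

Take a realization $B$ of $W_1=W$ and $W_2=W'$.
Let $\gamma$ and $\gamma'$ lie in the $\la s_1,s_2\ra$-orbits of $\al_1$ and $\al_2$.
Then $W(\gamma)$ and $W(\gamma')$ are the parafermion subalgebras of conjugates of
$A_1$ or $A_2$.
The commutant of $\gamma'^\perp$ in $B$ is the extension $\tV$ for $W(\gamma')$,
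by the uniqueness in Theorem \ref{thm:ext}.
Also $\tau_{W(\gamma)}=\exp(\pm2\pi\sqrt{-1}\,\gamma(0))$ on $B$. Therefore
\begin{equation}\label{eq:m}
  m(W(\gamma),W(\gamma'))\equiv\pm k(\gamma,\gamma')\pmod k.
\end{equation}

We represent $m$ by the integer $a_{12}=a_{21}$, and let
\[
  X=\begin{pmatrix}0&-1\\1&m\end{pmatrix}
\]
act on $Q$ in the basis $\al_1,\al_2$. It is an isometry.
Put $\gamma_n=X^n\al_1$ and $W^{(n)}=W(\gamma_n)$, so that $W^{(0)}=W$ and $W^{(1)}=W'$.
We have $s_1\gamma_n=-\gamma_{-n}$ and $s_2\gamma_n=-\gamma_{2-n}$, whence $s_2s_1=X^2$.
With $g=\sigma_{W'}\sigma_W$, Lemma \ref{lem:period} and \eqref{eq:conj} give
\begin{equation}\label{eq:sequence}
  W^{(n+2)}=gW^{(n)},\qquad \sigma_{W^{(n)}}=g^n\sigma_W.
\end{equation}

Let $u_n$ and $v_n$ be the solutions of $x_{n+1}=mx_n-x_{n-1}$ with
$(u_0,u_1)=(0,1)$ and $(v_0,v_1)=(2,m)$.
Then $X^n=u_nX-u_{n-1}$ and $k(\gamma_a,\gamma_b)=v_{a-b}$.
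Writing $m=\xi+\xi^{-1}$, one checks that
\begin{equation}\label{eq:lucas}
  v_{a+b}-v_{a-b}=(m^2-4)u_au_b,\qquad u_{a+b}-u_{a-b}=v_au_b.
\end{equation}
Let $\kappa(d)$ be the least $n\ge1$ for which $X^n$ is scalar modulo $d$.
Thus $d\mid u_n$ if and only if $\kappa(d)\mid n$.

\begin{lemma}\label{lem:kappa}
If $d\mid d'$, then $\kappa(d')/d'\le\frac32\,\kappa(d)/d$.
The factor $\frac32$ can be omitted if $d'$ is odd.
\end{lemma}

\begin{proof}
Let $p$ be a prime.
If $p\mid d$, the $p$-th power of a matrix that is scalar modulo $d$ is scalar modulo $pd$.
So $\kappa(pd)\le p\kappa(d)$.
If $p\nmid d$, then $\kappa(pd)\le\kappa(p)\kappa(d)$.
An element of $PSL_2(p)$ has order at most $p$ for odd $p$, and at most $3$ for $p=2$.
Now pass from $d$ to $d'$ one prime at a time.
\end{proof}

\begin{theorem}\label{thm:order}
Let $V$ be of OZ-type, and let $W,W'\cong K(\slt,k)$ be of $\sigma$-type.

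\textup{(1)} $|\sigma_W\sigma_{W'}|$ divides the order of $X$ in $SL_2(\Z_k)/\{\pm1\}$.
In particular, it divides $2$, $3$, or $k$ if $m\equiv0$, $\pm1$, or $\pm2$, respectively.

\textup{(2)} The two orders are equal if $k$ is an odd prime power coprime to $m^2-4$.

\textup{(3)} $|\sigma_W\sigma_{W'}|\le3k$. If $k\ge3$ is a prime power,
then $|\sigma_W\sigma_{W'}|\le k$.
\end{theorem}

\begin{proof}
If $X^n\equiv\pm1\pmod k$, then $W^{(n)}=W(\pm\al_1)=W$ by Lemma \ref{lem:period}.
So $g^n=1$ by \eqref{eq:sequence}, which proves (1).

In case (2), Theorem \ref{thm:reflection} (3) gives $X^{2N}\equiv1$.
By the Cayley--Hamilton theorem $2X^N$ is scalar modulo $k$, and hence $X^N\equiv\pm1$.

The scalar $X^{\kappa(k)}$ has determinant $1$, so its square is $1$.
Thus $N\le2\kappa(k)\le3k$.
If $k$ is an odd prime power, this scalar is $\pm1$, and $N\le\kappa(k)\le k$.
For $k=4$ the bound follows from (1).
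It follows for higher powers of $2$ because $X^n\equiv\pm1\pmod{2^r}$ implies
$X^{2n}\equiv1\pmod{2^{r+1}}$.
\end{proof}

\subsection{Inner product of the conformal vectors}

Let $e$ and $e'$ be the conformal vectors of $W$ and $W'$.
We normalize the form on the Griess algebra $V_2$ by
\[
  \la a,b\ra\1=\frac{(k+2)^2}{k^2}\,a_{(3)}b,
  \quad\text{so that}\quad \la e,e\ra=\frac{(k-1)(k+2)}{k^2}<2.
\]
In $V=\bigoplus_jM^{2j,0}\otimes V^j$, a homogeneous vector whose first factor lies in a top
level has weight at least $2$, unless it is a multiple of $\1$.
Hence the orthogonal complement of $e$ in $V_2$ consists of sums of top level vectors.
Together with Remark \ref{rem:compare}, this gives the next lemma.

\begin{lemma}\label{lem:griess}
Let $a\in V_2$ be orthogonal to $e$.
In any realization, $a$ is killed by the positive modes of the affine $\slt$ attached to $W$.
Moreover, $\sigma_Wa=P(e_{(1)})a$ for any polynomial $P$ with
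$P\bigl(j(j+1)/(k+2)\bigr)=(-1)^j$ for $0\le j\le k/2$.
\end{lemma}

For $k=2,3$, the following formula gives the values found in \cite{Mi,LYc}.

\begin{proposition}\label{prop:inner}
There is an integer $l\equiv\pm m(W,W')\pmod k$ with $0\le l\le k$ such that
\[
  \la e,e'\ra=\frac{l(k-l)}{2k^2}+\vep,
\]
where either $\vep=0$, or $l+2$ divides $k$ and $\vep=(l+2)/k$.
If $\vep=1$ and $e=e'$, then $W=W'$.
\end{proposition}

\begin{proof}
Start with a realization of $W'$ alone, with root $\al'$.
By Lemma \ref{lem:one}, $E'$ spans the lowest weight space of the $W$-module $\Omega_{\al'}$.
So it spans the top level of a submodule $M^{i,l}$ with $|l|\le i$.
After twisting by $\theta$, we may assume that $l\ge0$.
Use Proposition \ref{prop:real} to adjoin a triple $E,h,F$ for $W$, with root $\al$ and
$(h,\al')=l$. Then $E'$ lies in the top level of a copy of $L(i)$.

Write $e=\lambda e'+a$ with $a\perp e'$.
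By Lemma \ref{lem:griess} and skew symmetry, $a_{(1)}$ kills $E'$ and $F'$.
Hence $e_{(1)}$ acts on both vectors as $\lambda(k-1)/k$.
This number is \eqref{eq:weight}, so
\[
  \la e,e'\ra=\frac{k+2}{k}\left(\frac{i(i+2)}{4(k+2)}-\frac{l^2}{4k}\right).
\]
For $i=l$ and $i=l+2$, this is the stated formula with $\vep=0$ and $\vep=(l+2)/k$.
Assume that $j=(i-l)/2\ge1$. We have to show that $j=1$ and $i\mid k$.

We first check that $F'$ also lies in the top level of a copy of $L(i)$.
By Lemma \ref{lem:one}, the product $u_{(1)}v$ pairs $\bigoplus_sB_1^{\al'+s\al}$ and
$\bigoplus_sB_1^{-\al'+s\al}$ into $\C\1$.
This pairing is invariant under $E(0)$ and $F(0)$, and it is nonzero on $(E',F')$.
So the Casimir operator has the same eigenvalue on $E'$ and $F'$.
So does the Sugawara operator $L(0)$ of $E,h,F$, by the preceding paragraph.
On an integrable module, $2(k+2)L(0)$ minus the Casimir operator is positive semidefinite,
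and its kernel is the top level. The claim follows.

Set $x=E(0)^jE'$, $y=F(0)^jF'$, and $\beta=\al'+j\al$.
Then $x\in\Omega_\beta$ and $y\in\Omega_{-\beta}$ have weight $1$, and
\[
  (\beta,\al)=i/k,\qquad(\beta,\beta)=2d/k,\qquad d=1+jl+j^2.
\]
By invariance, $x_{(1)}y=(-1)^j(F(0)^jx)_{(1)}F'\ne0$.
Rescale $y$ so that $x_{(1)}y=c\1$ with $c=k/d$.
The vector $x_{(0)}y$ lies in $B^0_1=\HH$, and $t(1)x_{(0)}y=c(t,\beta)\1$ for $t\in\HH$.
Thus $x_{(0)}y=c\beta$.
It follows that
\[
  \bigl(x_{(0)},\ c\beta(0),\ y_{(0)}\bigr)\quad\text{and}\quad
  \bigl(y_{(1)},\ c-c\beta(0),\ x_{(-1)}\bigr)
\]
are $\slt$-triples.
By Lemma \ref{lem:period} (4), the weights of $B^{\gamma\pm n\beta}$ are bounded below by a
function growing quadratically in $n$.
So every mode of $x$ and of $y$ is locally nilpotent, and the two middle operators have
integer eigenvalues.
The first has eigenvalue $i/d$ on $E$, and the second has eigenvalue $k/d$ on $\1$.
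Since $i>0$ and $d-i=(j-1)(l+j-1)$, we obtain $j=1$ and $i=d\mid k$.

Finally, let $\vep=1$, so that $i=k$.
Then $E'$ and $F'$ lie in copies of $M^{k,l}$ and $M^{k,-l}$, whose fusion product is $W$.
By Lemma \ref{lem:period} (1), $W'\subset W\otimes\Com_V(W)$.
If $e=e'$, then $(\omega-e)_{(1)}$ vanishes on $W'$.
Its kernel in $W\otimes\Com_V(W)$ is $W$, so $W'=W$.
\end{proof}

\subsection{Positive pairs}

We call the pair $W,W'$ \emph{positive} if $e$ and $e'$ lie in a real subalgebra of the
Griess algebra on which the form is real and positive definite.
For instance, they may lie in a real form of $V$ with a positive definite invariant form,
as in \cite{Mi,Ma}.

\begin{theorem}\label{thm:positive}
There is an absolute constant $C$ with the following property.
If $V$ is of OZ-type and $W,W'\cong K(\slt,k)$ is a positive pair of $\sigma$-type, then
$|\sigma_W\sigma_{W'}|$ divides $k$ or is at most $Ck^{16/17}$.
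In particular, $|\sigma_W\sigma_{W'}|\le k$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of positive pairs with $N\nmid k$ and $N/k^{16/17}\to\infty$.
All limits are taken along this sequence.
Put $\delta=N/k$. Then $\delta\le3$ and $k\delta^{17}\to\infty$, so $k\to\infty$.
Choose the realizations with $|m|\le k/2$. By Theorem \ref{thm:order}, $m\ne\pm2$.
Set
\[
  q=k/\gcd(k,m^2-4).
\]
We first show that $q$ is large, and then that the inner products are too evenly distributed
to be positive definite.

Let $e_n$ be the conformal vector of $W^{(n)}$.
By Lemma \ref{lem:griess}, $\sigma_W$ and $\sigma_{W'}$ preserve the given real subalgebra.
So it contains every $e_n$.
Let $f$ be the function of period $1$ with $f(t)=t(1-t)/2$ for $0\le t\le1$.
By \eqref{eq:m} and Proposition \ref{prop:inner},
\begin{equation}\label{eq:gram}
  \la e_a,e_b\ra=f(v_{a-b}/k)+\vep_{a,b}.
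\end{equation}
Here either $\vep_{a,b}=0$, or $\vep_{a,b}=1/s$ for a positive integer $s$ with
$v_{a-b}/k\equiv\pm(1/s-2/k)\pmod 1$.
If $\vep_{a,b}=1$, then $\la e_a,e_b\ra=\la e,e\ra$.
In that case $e_a=e_b$ by positivity, so $W^{(a)}=W^{(b)}$, and $N\mid a-b$ by
\eqref{eq:sequence}.
Fix an even $T$ with $X^T\equiv1\pmod k$, and write $\E$ for the mean over indices in $\Z_T$.

\emph{Step 1.}
Let $t=\kappa(q)$, so that $t\le3q/2$.
By \eqref{eq:lucas}, $v_{n+2t}\equiv v_n\pmod k$ for all $n$.
Put $x=\E_n\,e_{2tn}$ and $y=\E_n\,e_{2tn+1}$.
If $2t\mid a-b$, then $v_{a-b}\equiv2$, so the integer $l$ of Proposition \ref{prop:inner}
is $2$ or $k-2$.
Thus $\la e_a,e_b\ra\le5/k$ unless $N\mid a-b$, and the proportion of such exceptions is at
most $2t/N$. Hence
\[
  \la x,x\ra,\ \la y,y\ra\le\frac5k+\frac{6q}{N},\qquad
  \la x,y\ra\ge f(m/k)\ge\frac{|m|}{4k}.
\]
The Cauchy--Schwarz inequality gives $m=O(q/\delta)$.
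Therefore $k\le q|m^2-4|=O(q^3/\delta^2)$. Since $k\delta^{17}\to\infty$, we obtain
\begin{equation}\label{eq:q}
  q\delta^5\to\infty.
\end{equation}

\emph{Step 2.}
For a fixed integer $r\ne0$ and a character $\chi$ of $\Z_T$, set
$S=\E_n\,\chi(n)\zeta_k^{rv_{2n}}$.
We claim that $S\to0$ uniformly in $\chi$. By \eqref{eq:lucas},
\[
  |S|^2=\E_{n,n'}\,\chi(n-n')\,\zeta_q^{\,c\,u_{n+n'}u_{n-n'}},
\]
where $c=r(m^2-4)q/k$ satisfies $\gcd(c,q)\le|r|$.
The indices $n+n'$ and $n-n'$ have the same parity.
Given this parity, they are independent and uniformly distributed.
Let $\mu$ be the resulting distribution of $u_{n\pm n'}$ modulo $q$.
The matrix $(\zeta_q^{cab})_{a,b\in\Z_q}$ has norm at most $\sqrt{|r|q}$.
So the conditional mean has absolute value at most $\sqrt{|r|q}\sum_a\mu(a)^2$.
Averaging over the parity and using \eqref{eq:lucas}, we get
\[
  |S|^2\le\sqrt{|r|q}\ \Pr(u_{n+n'}\equiv u_{n-n'}\bmod q)
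  =\sqrt{|r|q}\ \Pr(q\mid v_nu_{n'}).
\]
Since $N\le2\kappa(k)$, Lemma \ref{lem:kappa} gives $\kappa(d)\ge\delta d/3$ for $d\mid k$.
Also $v_n$ divides $u_{2n}$. Thus
\[
  \Pr(q\mid v_nu_{n'})
  \le\sum_{d\mid q}\Pr(d\mid u_{2n})\Pr\bigl((q/d)\mid u_{n'}\bigr)
  \le\sum_{d\mid q}\frac{2}{\kappa(d)\kappa(q/d)}
  \le\sum_{d\mid q}\frac{18}{\delta^2q}.
\]
The number of divisors of $q$ is $O(q^{1/10})$.
So $|S|^2=O\bigl((q\delta^5)^{-2/5}\bigr)$, and the claim follows from \eqref{eq:q}.

\emph{Step 3.}
Let $\phi(n)=\la e_0,e_{2n}\ra$ and $\hat\phi(\chi)=\E_n\,\chi(n)\phi(n)$.
By Step 2 and Weyl's criterion, the numbers $v_{2n}/k$ become equidistributed modulo $1$.
So for each fixed $s$, the proportion of $n$ with $\vep_{0,2n}=1/s$ tends to $0$.
Hence $\E_n\,\vep_{0,2n}\to0$.
By \eqref{eq:gram} and Parseval's identity,
\begin{equation}\label{eq:variance}
  \sum_{\chi\ne1}|\hat\phi(\chi)|^2\longrightarrow
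  \int_0^1f^2-\Bigl(\int_0^1f\Bigr)^2=\frac1{720}.
\end{equation}
The Fourier series of $f$ converges absolutely, so Step 2 also gives
$\max_{\chi\ne1}|\hat\phi(\chi)|\to0$.
On the other hand, $\phi(b-a)=\la e_{2a},e_{2b}\ra$ by \eqref{eq:sequence}.
Thus $\phi$ is a positive definite function, and $\hat\phi(\chi)\ge0$ for all $\chi$.
As $\sum_\chi\hat\phi(\chi)=\phi(0)<2$, the left-hand side of \eqref{eq:variance} tends to $0$.
This is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we construct pairs whose products have prescribed orders.
We say that $N$ \emph{occurs at level $k$} if $N=|\sigma_W\sigma_{W'}|$ for subalgebras
$W,W'\cong K(\slt,k)$ of $\sigma$-type in some $V$ of OZ-type.
By \eqref{eq:sequence}, every divisor of such an $N$ occurs as well.
We identify the $\sigma$-involutions by Lemma \ref{lem:restrict}.

\subsection{Orders $2$, $3$, and $k$}\label{subsec:k}

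The algebra $K(\mathfrak{sl}_4,k)$ is of OZ-type.
For $k\ge2$, its six subalgebras $W_\al$ have distinct conformal vectors, and their
$\sigma$-involutions are the transpositions of the symmetric group of degree $4$.
So $2$ and $3$ occur at every level.

The order $k$ is obtained from a variant of \cite[Section 7.1]{LY}.
Let $\al,\beta$ be simple roots of the root lattice $A_2$, and set
\[
  L=\Bigl\{(x_1,\ldots,x_k)\in A_2^{\oplus k}\Bigm|\sum_ax_a=0\Bigr\}.
\]
Let $\nu$ be the cyclic permutation of the factors of $V_{A_2}^{\otimes k}$.
The lattice $L$ has no roots and no nonzero $\nu$-fixed vectors.
So $V=V_L^{\la\nu\ra}$ is of OZ-type.
The diagonal $\slt$ attached to $\al$ has level $k$, and its parafermion subalgebra $W$ is of
$\sigma$-type in $V$.
Let $\psi$ multiply $M(1)\otimes e^x$ by $\zeta_k^{\sum_aa(\beta,x_a)}$.
It commutes with $\nu$ on $V_L$.
The reflection in $\al$ maps $\beta$ to $\al+\beta$.
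So $\sigma_{\psi W}\sigma_W=\psi\sigma_W\psi^{-1}\sigma_W$ multiplies $M(1)\otimes e^x$ by
$\zeta_k^{-\sum_aa(\al,x_a)}$.
It has eigenvalue $\zeta_k$ on the nonzero vector $\sum_i\nu^ie^{(-\beta,\beta,0,\ldots,0)}$ of $V$.
Hence its order is $k$.
The pair $W,\psi W$ is positive, since the standard positive definite real form of $V_L$
contains the conformal vector of $W$ and is preserved by $\psi$.
Theorems \ref{thm:order} and \ref{thm:positive} now give the following.

\begin{corollary}\label{cor:sharp}
If $k\ge3$ is a prime power, then the largest order occurring at level $k$ is $k$.
Among positive pairs, the same holds for all sufficiently large $k$.
\end{corollary}

\subsection{Levels $k\le9$}

Let $H$ be an abelian group of order $k$.
Let $S\subset H$ satisfy $|S|\ge3$ and $|\chi(S)|^2\le3$ for every character $\chi\ne1$,
where $\chi(S)=\sum_{s\in S}\chi(s)$.
Let $\Gamma$ be the even lattice with basis $a_x,b_x$ for $x\in H$ and
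\[
  (a_x,a_y)=(b_x,b_y)=2\delta_{x,y},\qquad (a_x,b_y)=-J_{xy},
\]
where $J_{xy}=1$ if $y-x\in S$ and $J_{xy}=0$ otherwise.
It is nondegenerate, since $2$ is not a singular value of $J$.
The lattice vertex algebra $V_\Gamma$ contains two affine $\slt$ of level $k$, with
$E=\sum e^{a_x}$, $h=\sum a_x$ and $E'=\sum e^{b_x}$, $h'=\sum b_x$.
The group $H$ acts on $V_\Gamma$ by permuting the generators $e^{\pm a_x}$ and $e^{\pm b_x}$,
and it fixes both subalgebras.

The orthogonal complement $L$ of $h$ and $h'$ in $\Gamma$ consists of the vectors
$\sum\xi_xa_x+\sum\eta_xb_x$ with $\sum\xi_x=\sum\eta_x=0$.
So $V_L$ contains the two parafermion subalgebras $W$ and $W'$.
Half the norm of such a vector is
\[
  |\xi|^2+|\eta|^2-\xi^tJ\eta\ \ge\ |\xi|^2+|\eta|^2-\sqrt3\,|\xi||\eta|.
\]
The integers $|\xi|^2$ and $|\eta|^2$ are even.
For a nonzero vector, the right-hand side exceeds $1$ unless both are $2$, and in that case
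$\xi^tJ\eta\le2$.
So $L$ is positive definite and has no roots.
It has no nonzero $H$-fixed vectors.
Therefore $V=(V_L\otimes V_L)^H$, for the diagonal action, is of OZ-type.

Place $W$ and $W'$ in the first factor.
On $\C L$, the involutions $\sigma_W$ and $\sigma_{W'}$ are the products of the reflections in
the $a_x$ and in the $b_x$, respectively.
For $\chi\ne1$, the $\chi$-eigenspace $(\C L)_\chi$ is a plane, on which $\sigma_W\sigma_{W'}$
has determinant $1$ and trace $|\chi(S)|^2-2$.
As $V\supset(\C L)_\chi\otimes(\C L)_{\bar\chi}$, the order of $\sigma_W\sigma_{W'}$ on $V$ is
divisible by $4$ if some $|\chi(S)|^2$ is $2$, and by $6$ if some $|\chi(S)|^2$ is $3$.
The following choices give the order $4$ at level $7$, and the order $6$ at levels $8$ and $9$.
\[
\begin{array}{c|ccc}
H&\Z_7&\Z_8&\Z_3^2\\ \hline
S&\{0,1,3\}&\{0,1,3\}&\{(0,0),(1,1),(2,1)\}\\
|\chi(S)|^2&2&1,3&0,3
\end{array}
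\]

For $k\le9$, the cases with $3\le m\le k/2$ are
$(k,m)=(6,3)$, $(7,3)$, $(8,3)$, $(8,4)$, $(9,3)$, $(9,4)$.
The orders of $X$ in $SL_2(\Z_k)/\{\pm1\}$ are then $6$, $4$, $6$, $4$, $6$, $9$,
and they do not change when $m$ is replaced by $-m$.
So every order allowed by Theorem \ref{thm:order} (1) occurs, and we have the next theorem.

\begin{theorem}\label{thm:small}
For $2\le k\le9$, the orders occurring at level $k$ are exactly $1$, $2$, $3$,
and those in the following table.
\[
\begin{array}{c|ccccccc}
k&2,3&4&5&6&7&8&9\\ \hline
\text{further orders}&\text{none}&4&5&6&4,7&4,6,8&6,9
\end{array}
\]
\end{theorem}

\subsection{Level $14$}

The last example uses Theorem \ref{thm:weyl} in rank $7$.
The algebra $U=V_{\sqrt2E_8}^+$ is of OZ-type, and $\Aut(U)\cong O^+_{10}(2)$.
Its $496$ Ising vectors are of $\sigma$-type, and their $\sigma$-involutions are the $496$
transvections \cite{Gr,LSY}.
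We label the Ising vectors by the nonsingular vectors of the quadratic space $\Z_2^{10}$.
Distinct Ising vectors with orthogonal labels commute \cite{Mi}.

\begin{theorem}\label{thm:14}
The largest order occurring at level $14$ is $21$.
\end{theorem}

\begin{proof}
Elements of $SL_2(\Z_{14})/\{\pm1\}\cong SL_2(2)\times PSL_2(7)$ have order at most $21$.
So it suffices to find a product whose order is divisible by $21$.

Take nonsingular vectors $u,v\in\Z_2^{10}$ that are not orthogonal.
The space $\la u,v\ra^\perp$ has dimension $8$ and minus type, so it contains a totally singular
subspace $T$ of dimension $3$.
There is an isometry $\nu$ of order $7$ that fixes $u$ and $v$ and permutes the nonzero vectors
$t_a$ of $T$ by $t_a\mapsto t_{a+1}$, $a\in\Z_7$.
Let $e_a$ and $f$ be the Ising vectors labeled by $u+t_a$ and $v$.
The $e_a$ generate a subalgebra $K(\g,2)$ of $\sigma$-type, where $\g=\slt^{\oplus7}$.
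Let $\tU$ be the extension of Theorem \ref{thm:weyl}, with triples $E_a,h_a,F_a$.
By the uniqueness in Theorem \ref{thm:ext}, $\nu$ extends to $\tU$ so as to permute these triples.
The $\g$-module $\tU_1$ has weights in the root lattice and zero weight space $\h$.
Hence $\tU_1=\g$.

Let $V'$ be the commutant of $h=\sum h_a$ in $\tU$, and set $V=(V')^{\la\nu\ra}$.
Since $V'_1=\{\sum c_ah_a\mid\sum c_a=0\}$, the algebra $V$ is of OZ-type.
The diagonal $\slt$ has level $14$. Its parafermion subalgebra $W$ is of $\sigma$-type in $V'$
and lies in $V$. On $U$ we have $\sigma_W=\prod_a\sigma_{e_a}$.
The automorphism $\tau_f$ of $\tU$ is trivial on $U$ and $\h$ and commutes with $\nu$.
So it multiplies all $E_a$ and $F_a$ by the same sign, and it is trivial on $V'$.
Thus $\sigma_f$ is defined on $V'$, and it preserves $V$.

Let $\psi=\exp\bigl(\pi\sqrt{-1}\sum_aa\,h_a(0)/7\bigr)$.
It commutes with $\nu$ on $V'$.
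It has order $7$ on $V$, as it multiplies $\sum_aE_{a+1}(-1)F_a\in V$ by $\zeta_7$.
It fixes $U$ pointwise, so it commutes with $\sigma_f$, and it is inverted by $\sigma_W$.
Hence $\psi$ commutes with $g=(\sigma_f\sigma_W)^2$.
For $W'=\psi^i\sigma_fW$, equation \eqref{eq:conj} gives
\[
  \sigma_{W'}\sigma_W=\psi^{2i}g.
\]
The order of $\psi^{2i}g$ is divisible by $7$ for at least one of $i=0,1$.
The isometry $\prod_a\sigma_{e_a}$ fixes $u$ and maps $v$ to $v+\sum_a(u+t_a)=u+v$.
So $\psi^{2i}g$ permutes cyclically the Ising vectors labeled by $u$, $v$, and $u+v$.
These vectors lie in $V$, so the order is also divisible by $3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD}
T. Abe, G. Buhl, and C. Dong,
Rationality, regularity, and $C_2$-cofiniteness,
\emph{Trans. Amer. Math. Soc.} \textbf{356} (2004).

\bibitem{ADL}
T. Abe, C. Dong, and H. Li,
Fusion rules for the vertex operator algebras $M(1)^+$ and $V_L^+$,
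\emph{Comm. Math. Phys.} \textbf{253} (2005).

\bibitem{ADJR}
C. Ai, C. Dong, X. Jiao, and L. Ren,
The irreducible modules and fusion rules for the parafermion vertex operator algebras,
\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), arXiv:1412.8154.

\bibitem{DLWY}
C. Dong, C.H. Lam, Q. Wang, and H. Yamada,
The structure of parafermion vertex operator algebras,
\emph{J. Algebra} \textbf{323} (2010).

\bibitem{DLY}
C. Dong, C.H. Lam, and H. Yamada,
$W$-algebras related to parafermion algebras,
\emph{J. Algebra} \textbf{322} (2009).

\bibitem{DL}
C. Dong and J. Lepowsky,
\emph{Generalized Vertex Algebras and Relative Vertex Operators},
Progress in Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem{DLM}
C. Dong, H. Li, and G. Mason,
Regularity of rational vertex operator algebras,
\emph{Adv. Math.} \textbf{132} (1997).

\bibitem{DR}
C. Dong and L. Ren,
Representations of the parafermion vertex operator algebras,
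\emph{Adv. Math.} \textbf{315} (2017).

\bibitem{Gr}
R.L. Griess, Jr.,
A vertex operator algebra related to $E_8$ with automorphism group $O^+(10,2)$,
in \emph{The Monster and Lie Algebras}, de Gruyter, 1998.

\bibitem{Kac}
V. Kac,
\emph{Vertex Algebras for Beginners}, second edition, Amer. Math. Soc., 1998.

\bibitem{LLS}
C.H. Lam, X. Lin, and H. Shimakura,
Automorphism groups of parafermion vertex operator algebras: general case,
arXiv:2404.17096.

\bibitem{LSY}
C.H. Lam, S. Sakuma, and H. Yamauchi,
Ising vectors and automorphism groups of commutant subalgebras related to root systems,
\emph{Math. Z.} \textbf{255} (2007), arXiv:math/0507371.

\bibitem{LY}
C.H. Lam and H. Yamada,
Sigma involutions associated with parafermion vertex operator algebra $K(\slt,k)$,
arXiv:2012.10050.

\bibitem{LYc}
C.H. Lam and H. Yamauchi,
On $3$-transposition groups generated by $\sigma$-involutions associated to $c=4/5$
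Virasoro vectors,
\emph{J. Algebra} \textbf{416} (2014), arXiv:1311.2829.

\bibitem{Ma}
A. Matsuo,
$3$-transposition groups of symplectic type and vertex operator algebras,
\emph{J. Math. Soc. Japan} \textbf{57} (2005).

\bibitem{Mi}
M. Miyamoto,
Griess algebras and conformal vectors in vertex operator algebras,
\emph{J. Algebra} \textbf{179} (1996).

\bibitem{PPV}
N.M. Paquette, D. Persson, and R. Volpato,
BPS algebras, genus zero and the heterotic Monster,
\emph{J. Phys. A} \textbf{50} (2017).

\bibitem{Vo}
R. Volpato,
Monstrous parafermionic defects and other non-invertible symmetries in chiral CFTs,
arXiv:2609.03043.

\end{thebibliography}

\end{document}
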